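\documentclass[12pt,reqno]{amsart}

\usepackage[left=3.4cm,right=3.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Andrews--El Bachraoui conjecture]{A short proof of the Andrews--El Bachraoui positivity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short inductive proof that the series
\begin{align*}
\sum_{n\ge 0} \frac{(q^{2n+2}, q^{2n+2k}; q^2)_\infty}{(q^{2n+1};q^2)_\infty^2} q^{2mn}
\end{align*}
has strictly positive coefficients when $k>m\ge 1$ and when $k=m=1$. The case $m=1$ is a conjecture of Andrews and El Bachraoui, first proved by Chern and Wang. No transformation formula is used.
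\end{abstract}

\maketitle

\section{Introduction}

We call a series in $\mathbb{R}[[q]]$ \emph{nonnegative} if none of its coefficients is negative, and \emph{positive} if the coefficient of $q^n$ exceeds zero for each $n\ge 0$. We write $F\succeq G$ when $F-G$ is nonnegative. For $n\in\{0,1,2,\ldots\}\cup\{\infty\}$, the \emph{$q$-Pochhammer symbols} are
\begin{align*}
(A;q)_n := \prod_{j=0}^{n-1} (1-Aq^j), \qquad (A_1,\ldots,A_r;q)_n := \prod_{i=1}^r (A_i;q)_n.
\end{align*}

For positive integers $k$ and $m$, Andrews and El Bachraoui~\cite{AEB} introduced the series\footnote{Their series is $q^m F_{k,m}(q)$. For $m=1$, our normalization is that of \cite{CW}.}
\begin{align}\label{eq:F}
F_{k,m}(q) := \sum_{n\ge 0} \frac{(q^{2n+2}, q^{2n+2k}; q^2)_\infty}{(q^{2n+1};q^2)_\infty^2} q^{2mn}.
\end{align}
It counts certain two-color partitions with odd smallest part, each signed by the parity of its number of even parts. The following statement is therefore an inequality between two partition functions.

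\begin{conjecture}[Andrews--El Bachraoui, {\cite[Conjecture~2.8]{AEB}}]\label{conj:AEB}
Each of the series $F_{1,1}(q), F_{2,1}(q), F_{3,1}(q),\ldots$ is positive.
\end{conjecture}

The cases $k\le 4$ were treated in \cite{AEB}, and Banerjee, Bringmann, and Keith~\cite{BBK} obtained nonnegativity for $5\le k\le 10$. Chern and Wang~\cite{CW} then settled the conjecture. They turn $F_{k,1}(q)$ into a finite sum by a transformation of Heine followed by one of Fine. They then show that the summands are nonnegative, using the $q$-Chu--Vandermonde sum and the positivity of $q$-binomial coefficients. More recently, Shen~\cite{Shen} gave a combinatorial proof by a succession of sign-reversing involutions.

In this note we give a simpler proof of their result.

\begin{theorem}[Chern--Wang, {\cite[Theorem~1.2]{CW}}]\label{th:AEB}
Conjecture~\ref{conj:AEB} holds.
\end{theorem}

The idea is to leave the series in its original form and let $m$ vary. Directly from the definition, $F_{k,m}(q)$ satisfies a Pascal-type recurrence with nonnegative coefficients, and on the line $k=m+1$ it is a finite product. An induction starting from this line proves the following theorem, which contains all cases of the conjecture except the easy case $k=1$.

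\begin{theorem}\label{th:km}
If $k>m\ge 1$, then $F_{k,m}(q)$ is positive.
\end{theorem}

The only result we quote is the $q$-Gauss sum, and the instance we need can be checked by telescoping (Remark~\ref{rem:telescope}).

\begin{remark}
To our knowledge, Theorem~\ref{th:km} has not been stated before for $m\ge 2$. Some condition on $k$ and $m$ is necessary, since Andrews and El Bachraoui~\cite{AEB} found negative coefficients in $F_{2,5}(q)$.
\end{remark}

\section{A ``splitting'' trick}

We shall cancel factors in a numerator by means of the identity
\begin{align}\label{eq:split}
1-AB = (1-A) + A(1-B).
\end{align}
Its first use is to handle the products at which our induction starts.

\begin{lemma}\label{le:product}
For all positive integers $m$, $a$, and $b$,
\begin{align*}
P_m(a,b) := \frac{(q^{a+b};q^2)_{m-1}}{(q^a,q^b;q^2)_m} \succeq \frac{1}{1-q^b}.
\end{align*}
\end{lemma}

\begin{proof}
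We induct on $m$, for all $a$ and $b$ at once. The case $m=1$ is clear. Splitting the factor $1-q^{a+b}$ of $P_{m+1}(a,b)$ as $(1-q^a)+q^a(1-q^b)$ gives
\begin{align*}
P_{m+1}(a,b) = \frac{P_m(a+2,b)}{1-q^{b+2m}} + \frac{q^a P_m(a,b+2)}{1-q^{a+2m}}.
\end{align*}
By the induction hypothesis, the first term is $\succeq 1/(1-q^b)$ and the second is nonnegative.
\end{proof}

\begin{remark}
The positivity in Lemma~\ref{le:product} is not new. Berkovich and Garvan~\cite[Section~4]{BG} obtained the nonnegativity of $(AB;q)_n/(A,B;q)_n$ from an expansion in $q$-binomial coefficients, and the case $a=b=1$ is \cite[Corollary~2.2]{CW}. The induction above replaces these expansions. The splitting \eqref{eq:split} is a familiar device, used for instance in \cite{AEB} for $k=4$. A recursion for a related finite product appears in work of Burson and Eichhorn~\cite[Section~5]{BE}.
\end{remark}

\section{The Andrews--El Bachraoui series}

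The \emph{$q$-Gauss sum}~\cite[eq.~(1.5.1)]{GR} states that, for $|q|<1$ and $|z|<1$,
\begin{align*}
\sum_{n\ge 0} \frac{(A,B;q)_n}{(q,ABz;q)_n} z^n = \frac{(Az,Bz;q)_\infty}{(z,ABz;q)_\infty}.
\end{align*}
Multiply both sides by $(q,ABz;q)_\infty/(A,B;q)_\infty$ and substitute $(A,B,z,q)\mapsto(q^a,q^b,q^{2m},q^2)$. For positive integers $m$, $a$, and $b$, this gives
\begin{align}\label{eq:Gauss}
\sum_{n\ge 0} \frac{(q^{2n+2},q^{2n+2m+a+b};q^2)_\infty}{(q^{2n+a},q^{2n+b};q^2)_\infty} q^{2mn} = \frac{(q^2;q^2)_{m-1}}{(q^a,q^b;q^2)_m}.
\end{align}

\begin{proof}[Proof of Theorem~\ref{th:km}]
We induct on $k-m$. If $k-m=1$, then \eqref{eq:Gauss} with $a=b=1$ reads
\begin{align*}
F_{m+1,m}(q) = P_m(1,1),
\end{align*}
and this series is positive by Lemma~\ref{le:product}.

Now let $k-m\ge 2$. Multiplying the $n$-th summand of \eqref{eq:F} by
\begin{align*}
1=(1-q^{2n+2k-2})+q^{2n+2k-2}
\end{align*}
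and summing over $n$, we get
\begin{align}\label{eq:Pascal}
F_{k,m}(q) = F_{k-1,m}(q) + q^{2k-2} F_{k,m+1}(q).
\end{align}
Both $F_{k-1,m}(q)$ and $F_{k,m+1}(q)$ are positive by the induction hypothesis, and hence so is $F_{k,m}(q)$.
\end{proof}

Only $F_{1,1}(q)$ is left. Its evaluation is known~\cite[eq.~(2.2)]{AEB}, and one more splitting recovers it.

\begin{proof}[Proof of Theorem~\ref{th:AEB}]
For $k\ge 2$, take $m=1$ in Theorem~\ref{th:km}. For $k=1$, define for each positive integer $a$
\begin{align*}
S_a := \sum_{n\ge 0} \frac{(q^{2n+2},q^{2n+a+1};q^2)_\infty}{(q^{2n+a},q^{2n+1};q^2)_\infty} q^{2n} \in \mathbb{Z}[[q]].
\end{align*}
Split the factor $1-q^{2n+a+1}$ as $(1-q)+q(1-q^{2n+a})$. The first part sums to $1/(1-q^a)$ by \eqref{eq:Gauss} with $m=b=1$, and the second part sums to $qS_{a+2}$. Thus $S_a = 1/(1-q^a)+qS_{a+2}$, and iteration yields
\begin{align*}
F_{1,1}(q) = S_1 = \sum_{j\ge 0} \frac{q^j}{1-q^{2j+1}} \succeq \frac{1}{1-q}. &\qedhere
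\end{align*}
\end{proof}

The proof is now complete, and we close with two comments on it.

\begin{remark}\label{rem:telescope}
One can verify \eqref{eq:Gauss} without quoting the $q$-Gauss sum. Let $g_{m,n}$ denote its $n$-th summand, allowing $m=0$. With $A=q^a$, $B=q^b$, $z=q^{2m}$, and $u=q^{2n}$, put
\begin{align*}
t_n := \frac{(u,ABzu;q^2)_\infty}{(Au,Bu;q^2)_\infty} z^n.
\end{align*}
The polynomial identity
\begin{multline*}
(1-u)(1-ABzu)-z(1-Au)(1-Bu)\\
=(1-z)(1-ABzu)-(1-Az)(1-Bz)u
\end{multline*}
shows that
\begin{align*}
t_n-t_{n+1} = (1-z)\,g_{m,n}-(1-Az)(1-Bz)\,g_{m+1,n}.
\end{align*}
We have $t_0=0$, while $t_n$ tends to $1$ if $m=0$ and to $0$ if $m\ge 1$. Summing over $n$ therefore gives \eqref{eq:Gauss} at $m=1$ in the first case, and the step from $m$ to $m+1$ in the second.
\end{remark}

\begin{remark}
If \eqref{eq:Pascal} is iterated from $F_{k,1}(q)$ all the way down to the products $P_m(1,1)$, the result is the finite sum of Chern and Wang~\cite[Lemma~3.1]{CW}. The two proofs thus rest on the same products. The extra parameter $m$ makes it unnecessary to compute that sum, and so removes the need for both transformations and for $q$-binomial coefficients.
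\end{remark}

\end{document}
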